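\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Ric{\mathrm{Ric}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\II{\mathrm{II}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\e{\mathrm{e}}
\newcommand\vd{\,\mathrm{d}}
\newcommand\eps{\varepsilon}

\title{Sharp uniform gradient estimates\\ on manifolds with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, at every time, the best constant in the uniform gradient estimate for
Dirichlet diffusion semigroups on complete manifolds whose Bakry--\'Emery
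curvature and weighted mean curvature are bounded below. For Neumann semigroups
and non-convex boundaries we prove an explicit estimate that needs no upper
curvature bounds. On any compact manifold we then compute the first two terms of
both optimal constants for small times. We apply the results to isoperimetric
inequalities and to characterizations of convexity and mean convexity.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $d\geq2$ with
smooth non-empty boundary, and let $L=\Delta+Z$, where $Z$ is a smooth vector
field. We write $P^D_t$ and $P^N_t$ for the semigroups of the
$\frac12L$-diffusion killed, respectively reflected, on $\partial M$. Our
subject is the size of the smallest constants $G^D(t)$ and $G^N(t)$ such that
\[
\|dP^D_tu\|_\infty\leq G^D(t)\|u\|_\infty,\qquad
\|dP^N_tu\|_\infty\leq G^N(t)\|u\|_\infty
\]
for all bounded measurable $u$.

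In the absence of a boundary, the condition $\Ric^Z:=\Ric-\nabla Z\geq K$ gives
the constant
\begin{equation}\label{eq:a}
\sqrt{\frac2\pi}\,a(t),\qquad\text{where}\quad
a(t):=\Big(\frac{K}{\e^{Kt}-1}\Big)^{1/2}
\end{equation}
and $a(t)=t^{-1/2}$ if $K=0$; see \cite{BL,CTT}. Estimates for $G^D$ and $G^N$
were obtained by Wang \cite{W04,W05,Wbook}. Cheng, Thalmaier and Thompson
\cite{CTT} improved them by means of Bismut formulae, building on
\cite{ATW,CTT2}. Their Dirichlet estimate assumes that $Z$ is bounded and that
$\Ric^Z$, $\Ric$ and the mean curvature are bounded below. Even on a half-space
it exceeds the true constant by the factor $1+\pi/8$. Their explicit Neumann
estimate also uses upper bounds on the sectional curvature and on the second
fundamental form $\II$. More recently, Cheng and Lin \cite{CL} treated Neumann
semigroups under unbounded curvature conditions, with leading term at least
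$t^{-1/2}$. Sturm \cite{St} found the sharp small-time effect of a non-convex
boundary on a different quantity, the Lipschitz-to-Lipschitz norm of $P^N_t$.

Our result for the Dirichlet semigroup is Theorem \ref{thm:D}. It assumes only
that $\Ric^Z\geq K$ and that the weighted mean curvature satisfies
$H^Z\geq\theta$, and it bounds $G^D(t)$ by the boundary derivative of a
one-dimensional survival probability. By Theorem \ref{thm:opt}, this bound is
attained for every $K$, $\theta$, $t$ and $d$. A simple consequence is
\[
G^D(t)\leq\sqrt{2/\pi}\,a(t)+\theta^-.
\]
The theorem also has a version that takes the dimension into account.

The proof uses the two-point maximum principle of Andrews and Clutterbuck
\cite{AC09,AC13}, the analytic counterpart of coupling by reflection. The closest
earlier result is due to Li, Tu and Wang \cite[Theorem 1.1]{LTW}. For compact
$M$ and gradient $Z$, they show that smooth concave supersolutions of a
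one-dimensional equation remain moduli of continuity for the Dirichlet problem,
provided that the effective dimension is finite or $K=\theta=0$. In those cases
our upper bound is essentially a consequence of their theorem and Lemma
\ref{lem:psi}. What we add is the dimension-free case with arbitrary $K$ and
$\theta$, non-compact manifolds and boundaries, unbounded non-gradient drifts,
and the identification of the best constant.

For the Neumann semigroup we use a different method. We show that the defect in
the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL} satisfies a
linear parabolic inequality with a boundary source. This leads to Theorem
\ref{thm:N}, which has weaker hypotheses than \cite[Corollary 2.6]{CTT} and, for
a non-convex boundary, a smaller constant at every time. It is also the starting
point for our second main result, Theorems \ref{thm:Dsmall} and
\ref{thm:Nsmall}: on every compact manifold, as $t\downarrow0$,
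\begin{equation}\label{eq:intro}
G^D(t)=\sqrt{\frac2{\pi t}}+\frac12(\min H^Z)^-+O(\sqrt t),\qquad
G^N(t)=\sqrt{\frac2{\pi t}}+\frac4{3\pi}(\min\II)^-+o(1).
\end{equation}
For comparison, optimizing the collar width in \cite[Corollary 2.6]{CTT} gives
an upper bound with $2d/\sqrt\pi$ in place of $4/(3\pi)$. We do not determine
the best Neumann constant at a fixed time.

Section \ref{sec:all} contains the estimates valid for all times, first for
Dirichlet and then for Neumann conditions, and ends with isoperimetric
inequalities. Section \ref{sec:small} proves \eqref{eq:intro} in the same order
and deduces converses to the gradient estimates.

\section{Gradient estimates for all times}\label{sec:all}

Let $\rho$ be the intrinsic distance, $\rho_\partial$ the distance to
$\partial M$ and $N$ the inward unit normal. We set
\[
\II(X,Y)=-\langle\nabla_XN,Y\rangle,\qquad
H^Z=\operatorname{tr}\II-\langle Z,N\rangle,\qquad
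\Ric^Z_n=\Ric^Z-\frac{Z\otimes Z}{n-d}.
\]
Here $n\in[d,\infty]$ and $\Ric^Z_\infty=\Ric^Z$. The value $n=d$ is allowed
only if $Z=0$, and then $\Ric^Z_d=\Ric$. We write $\Box=\partial_t-\frac12L$,
and denote by $\Phi$ and $\varphi$ the standard normal distribution function and
density. The letter $C$ denotes constants that may change from line to line.

All semigroups are minimal, so paths are killed if they explode. By local
parabolic regularity, $P^D_tu$ and $P^N_tu$ are smooth up to the boundary for
$t>0$, are annihilated by $\Box$ and satisfy their boundary conditions. By the
semigroup property, $G^D$ and $G^N$ are non-increasing.

\subsection{One-dimensional model}

Fix $K\in\R$, $n\in[d,\infty]$ and $h\geq0$. If $n=\infty$, put $b(r)=h-Kr$ and
$j\equiv1$. If $n<\infty$, put $b=(n-1)j'/j$, where
\[
(n-1)j''+Kj=0,\qquad j(0)=1,\qquad j'(0)=\frac h{n-1}.
\]
Let $R$ be the first positive zero of $j$, so that $R=\infty$ unless $n<\infty$
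and $K>0$. In all cases $b(0)=h$ and $b'=-K-b^2/(n-1)$ on $[0,R)$.

Set $\xi(r)=1+r$ if $R=\infty$, and $\xi(r)=1+\int_0^rj^{1-n}$ otherwise. Then
\begin{equation}\label{eq:xi}
\xi'>0,\qquad \xi''+b\xi'\leq(h+K^-)\xi,\qquad \xi(R-)=\infty,
\end{equation}
where the last property uses $n\geq2$. Hence the diffusion
$\mathrm dr_t=\mathrm dB_t+\frac12b(r_t)\vd t$, killed at $0$, does not reach $R$. Define
\[
\psi(t,r)=\mathbb P^r\{r_s>0\text{ for all }s\leq t\},\qquad
\gamma_{K,n,h}(t)=\psi'(t,0),
\]
where primes denote derivatives in $r$. Thus $2\partial_t\psi=\psi''+b\psi'$,
$\psi(t,0)=0$, and $\psi(0,r)=1$ for $r>0$. For $r\geq R$ we put
$\psi(t,r)=\psi(t,R-)$.

\begin{lemma}\label{lem:psi}
For each $t>0$, the function $\psi(t,\cdot)$ is non-decreasing and concave.
\end{lemma}

\begin{proof}
Clearly $\partial_t\psi\leq0$. A path from $r'>r$ must visit $r$ before it is
killed, so the strong Markov property gives $\psi'\geq0$. If $K\leq0$ then
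$b\geq0$, and $\psi''=2\partial_t\psi-b\psi'\leq0$.

If $K>0$ then $b$ is decreasing and has a zero $r_*\in[0,R)$. For small
$\delta>0$ and $D\in(r_*,R)$, let $\tilde\psi$ be the survival probability of
the diffusion killed at $-\delta$ and reflected at $D$. It has the same
monotonicity properties, so $z=\tilde\psi''$ is non-positive on $[-\delta,r_*]$
and at $D$. On $[r_*,D]$, the function $z$ is continuous up to $t=0$, vanishes
at that time, and satisfies
\[
2\partial_tz-z''-bz'-2b'z=b''\tilde\psi'=-\frac{2bb'}{n-1}\,\tilde\psi'\leq0.
\]
The maximum principle gives $z\leq0$. Finally, $\tilde\psi\to\psi$ pointwise as
$\delta\downarrow0$ and $D\uparrow R$.
\end{proof}

The model is linked to $M$ by the second variation of length. Given a unit speed
geodesic $c\colon[0,\ell]\to M$ and a continuous, piecewise smooth function $J$,
put $z=\langle Z,\dot c\rangle$ and
\begin{align}
\mathcal I(J)&:=\int_0^\ell\big((d-1)J'^2-J^2\Ric(\dot c,\dot c)\big)\vd s
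 +\big[J^2z\big]_0^\ell\notag\\
&\phantom{:}=\int_0^\ell\big((d-1)J'^2+2JJ'z-J^2\Ric^Z(\dot c,\dot c)\big)\vd s.
\label{eq:index}
\end{align}
If $\Ric^Z_n\geq K$, completing the square gives the first of the relations
\begin{equation}\label{eq:index2}
\mathcal I(J)\leq\int_0^\ell\big((n-1)J'^2-KJ^2\big)\vd s,\qquad
\int_0^r\big((n-1)j'^2-Kj^2\big)\vd s=b(r)j(r)^2-h.
\end{equation}
The second is an integration by parts. For $n=\infty$ we use \eqref{eq:index2}
only with constant $J$, and the terms containing $n-1$ are omitted.

\subsection{Dirichlet boundary}

\begin{theorem}\label{thm:D}
Suppose $\Ric^Z_n\geq K$ and $H^Z\geq\theta$, where $K,\theta\in\R$ and
$n\in[d,\infty]$. Define $\psi$ with $h=\theta^-$. Then
\begin{equation}\label{eq:modulus}
|P^D_tu(x)-P^D_tu(y)|\leq2\psi\big(t,\tfrac12\rho(x,y)\big)\|u\|_\infty
\end{equation}
for all bounded measurable $u$, all $x,y\in M$ and all $t>0$. In particular,
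\[
G^D(t)\leq\gamma_{K,n,\theta^-}(t).
\]
\end{theorem}

\begin{proof}
Exhaust the interior $M^\circ$ by relatively compact smooth domains $\Omega_k$.
Let $P^k_t$ be their Dirichlet semigroups, extended by zero, so that
$P^k_tu\uparrow P^D_tu$ for $u\geq0$. For $\eps>0$, set
\[
\Psi(t,r)=\psi(t,r)+\eps\,\e^{(1+h+K^-)t}\xi(r)\quad\text{for }r<R,
\]
and $\Psi=\infty$ for $r\geq R$. Then $\Psi$ is lower semicontinuous, and
\eqref{eq:xi} gives
\begin{equation}\label{eq:strict}
\Psi'>0,\qquad 2\partial_t\Psi>\Psi''+b\Psi'\qquad(t>0,\ r<R).
\end{equation}

\emph{Step 1: the survival probability.} We first recall the Laplacian
comparison for $\rho_\partial$; compare \cite{Ka,LTW}. Suppose
$\ell=\rho_\partial(x)\in(0,R)$, and let $c$ be a shortest geodesic from
$\partial M$ to $x$. Vary $c$ along parallel normal fields multiplied by
$J=j/j(\ell)$, keeping the initial point on $\partial M$. The lengths define a
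smooth function $\bar\rho\geq\rho_\partial$ near $x$, with $\bar\rho(x)=\ell$,
$|\nabla\bar\rho|(x)=1$ and, by \eqref{eq:index2},
\[
L\bar\rho(x)=\mathcal I(J)-J(0)^2H^Z(c(0))\leq b(\ell).
\]
It follows that $\rho_\partial\leq R$ on $M$. Indeed, $\rho_\partial$ is smooth
near interior points of shortest geodesics from $\partial M$, whereas
$b(R-)=-\infty$ if $R<\infty$.

Let $u\in C_c(\Omega_k)$ with $0\leq u\leq1$. A positive maximum of
$P^k_tu-\Psi(t,\rho_\partial)$ on $[0,T]\times\overline\Omega_k$ could occur
only at a point with $t>0$, $x\in\Omega_k$ and $\rho_\partial(x)<R$. It would
remain a local maximum after replacing $\rho_\partial$ by $\bar\rho$, which
contradicts \eqref{eq:strict}. Letting $\eps\downarrow0$, $u\uparrow1$ and
$k\to\infty$, we obtain
\begin{equation}\label{eq:survival}
P^D_t1\leq\psi(t,\rho_\partial).
\end{equation}
At points with $\rho_\partial=R$ this follows by continuity.

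\emph{Step 2: localization.} The total variation of a finite signed measure on
$M^\circ$ is computed by testing against $C_c(M^\circ)$. It therefore suffices
to prove \eqref{eq:modulus} for $u\in C_c(M^\circ)$ with $|u|\leq1$. For $k$ so
large that $\Omega_k$ contains the support of $u$, put
\[
v=P^k_tu^+-P^D_tu^-,\qquad w=P^D_tu^+-P^k_tu^-.
\]
Both functions converge to $P^D_tu$ as $k\to\infty$. Moreover $v\leq w$
everywhere, $v\leq0\leq w$ outside $\Omega_k$, and $|v|,|w|\leq P^D_t1$. By
\eqref{eq:survival} and Lemma \ref{lem:psi},
\begin{equation}\label{eq:far}
v(t,x)-w(t,y)\leq2\psi\big(t,\tfrac12\rho(x,y)\big)
\quad\text{if }\rho(x,y)\geq\rho_\partial(x)+\rho_\partial(y).
\end{equation}
This covers all pairs with $\rho(x,y)\geq2R$. For the remaining pairs it is
enough to show that
\[
Q(t,x,y):=v(t,x)-w(t,y)-2\Psi\big(t,\tfrac12\rho(x,y)\big)\leq0,
\]
since we may then let $\eps\downarrow0$ and $k\to\infty$.

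Where $Q>0$, at least one of $x,y$ lies in $\Omega_k$, and
$\xi(\rho(x,y)/2)\leq1/\eps$. By completeness, the set $\{Q>0\}$ is relatively
compact in $[0,T]\times M\times M$. If it is non-empty, the upper semicontinuous
function $Q$ has a positive maximum at some $(t,x,y)$. Necessarily $t>0$ and
$x\neq y$, and \eqref{eq:far} gives
\[
\ell:=\rho(x,y)<\rho_\partial(x)+\rho_\partial(y).
\]
A shortest curve $c$ from $y$ to $x$ therefore avoids $\partial M$ and is a
geodesic.

If $x\notin\Omega_k$, we replace $v$ by $-P^D_tu^-$, which touches it from below
at $(t,x)$. If $y\notin\Omega_k$, we replace $w$ by $P^D_tu^+$, which touches it
from above at $(t,y)$. The maximum persists, and $v$ and $w$ are now smooth
solutions near $(t,x)$ and $(t,y)$.

\emph{Step 3: the maximum principle.} Since $\Psi'>0$, the maximum also persists
when the distance is replaced by the length of a variation of $c$. Below, $\Psi$
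is evaluated at $(t,\ell/2)$. First variations give
$\nabla v(x)=\Psi'\dot c(\ell)$ and $\nabla w(y)=\Psi'\dot c(0)$. Prolonging $c$
at both ends gives
\[
\Hess_xv(\dot c,\dot c)-\Hess_yw(\dot c,\dot c)\leq2\Psi''.
\]
Next let $E_1,\dots,E_{d-1}$ be parallel orthonormal fields normal to $c$, put
$J(s)=j(|s-\ell/2|)/j(\ell/2)$, and use the variations
$\exp_{c(s)}(\delta J(s)E_i(s))$. Adding the resulting second-order inequalities
and the drift terms, we find
\[
Lv(x)-Lw(y)\leq2\Psi''+\Psi'\,\mathcal I(J)
\leq2\Psi''+2b(\ell/2)\Psi'<4\partial_t\Psi,
\]
by \eqref{eq:index2}, $h\geq0$ and \eqref{eq:strict}. But $\partial_tQ\geq0$
means that $Lv(x)-Lw(y)\geq4\partial_t\Psi$. This contradiction proves
\eqref{eq:modulus}, and the gradient estimate follows on letting $y\to x$.
\end{proof}

\begin{theorem}\label{thm:opt}
Let $d\geq2$ and $K,\theta\in\R$. Suppose that $n=\infty$, or that $n=d$ and
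$\theta\leq\sqrt{(d-1)K^-}$. Then there is a $d$-dimensional pair $(M,Z)$
satisfying the hypotheses of Theorem \ref{thm:D} for which
$G^D(t)=\gamma_{K,n,\theta^-}(t)$ for all $t>0$.
\end{theorem}

\begin{proof}
For $n=\infty$, take $M=\{x\in\R^d:x_d\geq0\}$ and $Z=-Kx-\theta\partial_d$, so
that $\Ric^Z=K$ and $H^Z=\theta$. The coordinates of the diffusion are
independent. If $\theta\leq0$ then $P^D_t1=\psi(t,x_d)$, which gives equality at
the boundary. If $\theta>0$ then $h=0$ and $\psi(t,r)=2\Phi(a(t)r)-1$. For
$u=\sgn x_1$ we have
\[
P^D_tu(x)=\big(2\Phi(a(t)x_1)-1\big)P^D_t1(x).
\]
We differentiate in $x_1$ at $x_1=0$ and let $x_d\to\infty$, so that
$P^D_t1\to1$.

For $n=d$ and $\theta\leq0$, equip $[0,R)\times S^{d-1}$ with the metric
$\mathrm dr^2+\delta^2j(r)^2g_{S^{d-1}}$. The boundary has mean curvature $\theta$. The
radial Ricci curvature is $K$, and the tangential one is
$K+(d-2)(\delta^{-2}-E)j^{-2}$, where $E=j'^2+Kj^2/(d-1)$ is constant. If
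$K\leq0$, choose $\delta$ small. If $K>0$, choose $\delta=E^{-1/2}$; the
completion is then a ball in a round sphere. In both cases $\Delta r=b(r)$, so
$P^D_t1=\psi(t,r)$.

Finally, let $n=d$ and $0<\theta\leq\sqrt{(d-1)K^-}$. Let $M$ be a horoball in
the hyperbolic space with $\Ric=K$; its boundary has mean curvature
$\sqrt{(d-1)K^-}$. If $y$ is the signed distance to a totally geodesic
hyperplane, the heat semigroup of the whole space maps $\sgn y$ to
$\psi(t,|y|)\sgn y$. This is the pointwise limit of the Dirichlet solutions on an
exhausting sequence of horoballs. Each of these is convex and isometric to $M$,
so the limit is $G^D(t)$-Lipschitz. Hence $G^D(t)\geq\psi'(t,0)$.
\end{proof}

We make no claim of optimality for the remaining parameters. In the
dimension-free case, the model can be estimated as follows.

\begin{corollary}\label{cor:D}
Suppose $\Ric^Z\geq K$ and $H^Z\geq\theta$, and put
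$\Gamma(x)=2\varphi(x)+2x\Phi(x)$. Then, for all $t>0$,
\[
G^D(t)\leq\sqrt{\frac2\pi}\,a(t)+\theta^-\qquad\text{and}\qquad
G^D(t)\leq\frac{\e^{K^-t/2}}{\sqrt t}\,\Gamma\Big(\frac{\theta^-\sqrt t}2\Big).
\]
The first bound is optimal if $\theta\geq0$, and the second if $K=0$.
\end{corollary}

\begin{proof}
Take $n=\infty$ and $h=\theta^-$. The function $w_0=2\Phi(-a(t)r)$ solves
$2\partial_tw_0=w_0''-Krw_0'$. The Gaussian tail bound and $a^2+K>0$ give
$-w_0'\geq a^2rw_0\geq-Krw_0$. Hence $w=\e^{-hr}w_0$ satisfies
\[
w''+bw'-2\partial_tw=h\,\e^{-hr}(Krw_0-w_0')\geq0.
\]
So $1-w$ is a bounded supersolution with the initial and boundary values of
$\psi$, and It\^o's formula gives $\psi\leq1-w$. Differentiating at $r=0$ proves
the first bound, with equality in the model when $h=0$.

For the second bound, write
\[
\e^{Ks/2}r_s=r+W_{T(s)}+\frac h2\int_0^s\e^{Kq/2}\vd q,\qquad
T(s)=\int_0^s\e^{Kq}\vd q,
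\]
with a Brownian motion $W$. For $s\leq t$ the last term in the first formula is
at most $\alpha T(s)$, where $\alpha=\frac h2\e^{K^-t/2}$. Also
$T(t)\geq T_0:=t\e^{-K^-t}$. Thus $\psi(t,r)$ is at most the probability that
$r+W_T+\alpha T$ stays positive up to time $T_0$, namely
\[
\Phi\Big(\frac{\alpha T_0+r}{\sqrt{T_0}}\Big)
-\e^{-2\alpha r}\,\Phi\Big(\frac{\alpha T_0-r}{\sqrt{T_0}}\Big),
\]
with equality if $K=0$. The derivative of this expression at $r=0$ is
$T_0^{-1/2}\Gamma(\alpha\sqrt{T_0})$.
\end{proof}

\begin{remark}
Theorem 2.3 of \cite{CTT} assumes $\Ric^Z\geq K$, $\Ric\geq K_0$,
$\operatorname{tr}\II\geq\theta$ and $\|Z\|_\infty<\infty$. With
$2\alpha_0=\max\{\theta^-,((d-1)K_0^-)^{1/2}\}+\|Z\|_\infty$, it gives, for
$s\leq t$,
\[
G^D(t)\leq\frac{\e^{K^-s/2}}{\sqrt s}\Big(C(s)+\frac1{4C(s)}\Big),\qquad
C(s)=\sqrt{\frac2\pi}+\alpha_0\sqrt s\,
\min\Big\{2,1+\alpha_0\sqrt{\frac s{2\pi}}\Big\}.
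\]
These hypotheses imply $H^Z\geq-2\alpha_0$. Since
$\Gamma'(x)=2\Phi(x)\leq\min\{2,1+x\sqrt{2/\pi}\}$, we have
$\Gamma(\alpha_0\sqrt s)\leq C(s)$. Corollary \ref{cor:D} is therefore strictly
stronger for all values of the parameters.
\end{remark}

\subsection{Neumann boundary}

Let $X_t$ be the reflecting diffusion. We normalize its local time $l_t$ so that
the boundary term in It\^o's formula for $f(X_t)$ is $Nf(X_t)\vd l_t$. Throughout
this subsection, we assume that $\rho_\partial$ is smooth on
$\{\rho_\partial<r_0\}$ for some $r_0\in(0,\infty)$, and we set
\[
\beta:=\frac1{r_0}+\sup_{\{\rho_\partial<r_0\}}
\Big(1-\frac{\rho_\partial}{r_0}\Big)(L\rho_\partial)^-.
\]
Corollary \ref{cor:N} below estimates $\beta$ from a lower curvature bound alone.

\begin{theorem}\label{thm:N}
Suppose $\Ric^Z\geq K$, $\II\geq-\sigma$ with $\sigma\geq0$, and $\beta<\infty$.
Then, for $0<s\leq t$,
\[
G^N(t)\leq\sqrt{\frac2\pi}\,a(s)\,
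\min\big\{2\Phi(\sigma\sqrt s),\,\e^{\sigma r_0/2}\big\}\,
\e^{\sigma(\sigma+\beta)s/2}.
\]
\end{theorem}

Fix $\beta'>\beta$. Choose a smooth function $F$, constant near $[r_0,\infty)$,
with $F(0)=0$, $F'(0)=1$, $0\leq F'(r)\leq(1-r/r_0)^+$ and
$F''\geq-1/r_0-(\beta'-\beta)$. Then $\chi=F(\rho_\partial)$ is smooth and
\begin{equation}\label{eq:chi}
0\leq\chi\leq r_0/2,\qquad|\nabla\chi|\leq1,\qquad L\chi\geq-\beta',\qquad
\chi|_{\partial M}=0,\qquad N\chi=1.
\end{equation}
For $u_t=P^N_tu$ and $v=|du_t|$, Bochner's formula and tangential differentiation
of $Nu_t=0$ give
\begin{equation}\label{eq:bochner}
\Box v^2\leq-|\Hess u_t|^2-Kv^2,\qquad
Nv^2=2\,\II(\nabla u_t,\nabla u_t)\geq-2\sigma v^2.
\end{equation}
We first need a qualitative statement, which is standard if $M$ is compact. Its
proof uses Wang's conformal change of metric, as in \cite{Wbook,CTT2}.

\begin{lemma}\label{lem:apriori}
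Under the hypotheses of Theorem \ref{thm:N}, the process $X_t$ does not explode,
and $\sqrt t\,G^N(t)$ is bounded on bounded time intervals.
\end{lemma}

\begin{proof}
Let $g$ be the metric, $f=(\sigma+1)\chi$ and $\tilde g=\e^{-2f}g$. The metric
$\tilde g$ is complete, and its second fundamental form $\e^{-f}(\II+(Nf)g)$ is
positive definite. We have $\e^{2f}L=\tilde\Delta+\tilde Z$ with
$\tilde Z=\e^{2f}(Z+(d-2)\nabla f)$, and the formulae for a conformal change give
\[
\widetilde\Ric{}^{\tilde Z}(Y,Y)=\Ric^Z(Y,Y)+(Lf)|Y|^2+(d-2)(Yf)^2
-2(Yf)\,\tilde g(\tilde Z,Y).
\]
Along a unit speed $\tilde g$-geodesic $c$, take $J=\e^{-f}$ in the integrand of
\eqref{eq:index}, formed with $\tilde g$ and $\tilde Z$. The terms containing
$\tilde Z$ cancel. Since $J|\dot c|=1$, what remains is
\[
J^2\big((\dot cf)^2-\Ric^Z(\dot c,\dot c)-(Lf)|\dot c|^2\big)
\leq(\sigma+1)^2-K+(\sigma+1)\beta'.
\]

Let $\varrho$ be the $\tilde g$-distance from an interior point $o$. By strict
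convexity, shortest curves from $o$ are geodesics that meet $\partial M$ at most
at their endpoint, and then transversally. Fix a small $\ell_0>0$ and vary such a
geodesic using $J=\min\{s/\ell_0,1\}\e^{-f}$. At each point $x$ with
$\varrho(x)\geq\ell_0$, this gives a smooth upper support function $\bar\varrho$
with $L\bar\varrho(x)=\tilde{\mathcal I}(J)\leq C\varrho(x)$. After modification
near $o$, the function $\varrho$ is therefore positive and proper, and
\[
|\nabla\varrho|\leq C,\qquad L\varrho\leq C\varrho,\qquad N\varrho<0
\]
in the sense of upper support functions. Consequently
$1-P^N_t1-\eps\e^{Ct}\varrho$ has no positive maximum on $[0,T]\times M$. Thus
$P^N_t1=1$.

Now let $\zeta$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$
on $[2,\infty)$. For $k\geq1$, the function $\eta=\e^{2f}\zeta(\varrho/k)^2$
satisfies
\[
|\nabla\eta|^2\leq C\eta,\qquad L\eta\geq-C,\qquad N\eta\geq2(\sigma+1)\eta
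\]
in the sense of lower support functions, with $C$ independent of $k$. Let
$|u|\leq1$. Replacing $u$ by $P^N_\eps u$ and afterwards letting
$\eps\downarrow0$, we may assume that $u_t$ is smooth up to $t=0$. Put
$Q=t\eta v^2+Au_t^2$ on $[0,T]\times M$. If $\sup Q>A$, the supremum is attained
at a point where $t\eta v>0$. By \eqref{eq:bochner}, $NQ>0$ at such a boundary
point, so the point is interior. There, \eqref{eq:bochner} and
$\Box u_t^2=-v^2$ give
\[
\Box Q\leq t\big(2v|\nabla\eta||\Hess u_t|-\eta|\Hess u_t|^2\big)+(C_T-A)v^2
\leq(C_T'-A)v^2.
\]
This is impossible if $A>C_T'$. Hence $Q\leq A$, and $k\to\infty$ gives
$tv^2\leq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
\emph{Step 1: the local time.} By \eqref{eq:chi} and It\^o's formula,
\[
l_s\leq\chi(X_s)-\chi(x)+\mathcal M_s+\beta's/2,
\]
where $\mathcal M$ is a continuous martingale with $\mathcal M_0=0$ and
$\langle\mathcal M\rangle_s\leq s$. Apply this at the last visit to $\partial M$
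before $t$, and write $\mathcal M$ as a time-changed Brownian motion. By the
reflection principle,
\begin{equation}\label{eq:dom}
l_t\ \text{ is stochastically dominated by }\
\big(|B_t|+\beta't/2-\chi(x)\big)^+,
\end{equation}
where $B$ is a real Brownian motion. Alternatively, apply it at $s=t$ and use
$\chi\leq r_0/2$. Letting $\beta'\downarrow\beta$ in the two resulting bounds
gives
\begin{equation}\label{eq:expl}
\E^x\e^{\sigma l_t}\leq
\min\big\{2\Phi(\sigma\sqrt t),\,\e^{\sigma r_0/2}\big\}\,
\e^{\sigma(\sigma+\beta)t/2}.
\end{equation}

\emph{Step 2: a linear inequality for the defect.} Define $I$ on $(-1,1)$ by
$I(2\Phi-1)=2\varphi$. Then $II''=-1$ and $0<I\leq\sqrt{2/\pi}$. Put
\[
m(t)=\frac2K\sinh\frac{Kt}2,\qquad
\omega(t)=\sqrt{\frac2\pi}\,m(t)a(t)
=\sqrt{\frac2\pi}\Big(\frac{1-\e^{-Kt}}K\Big)^{1/2},
\]
with the limiting values if $K=0$. The function $\omega$ is increasing, and
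\[
a'=-\tfrac12a(a^2+K),\qquad m'=\big(a^2+\tfrac K2\big)m.
\]
Let $\|u\|_\infty<1$ and $v_\eps=(v^2+\eps^2)^{1/2}$. Since
$|\nabla v_\eps|\leq|\Hess u_t|$, it follows from \eqref{eq:bochner} that
\[
\Box v_\eps\leq-\tfrac K2v+\tfrac{|K|}2\eps,\qquad Nv_\eps\geq-\sigma v.
\]
Writing $I=I(u_t)$ and using $v^2\geq2aIv-a^2I^2$, we also have
\[
\Box(aI)=a'I+\frac{av^2}{2I}\geq a^2v-\big(a^2+\tfrac K2\big)aI,\qquad N(aI)=0.
\]
Hence $W=m\,(v_\eps-aI)$ satisfies, on bounded time intervals,
\begin{equation}\label{eq:W}
\Box W\leq m'(v_\eps-v)+\tfrac{|K|}2m\eps\leq C\eps,\qquad
NW\geq-\sigma mv,\qquad 0\leq mv\leq W+\omega.
\end{equation}
By Lemma \ref{lem:apriori}, $W$ is bounded on such intervals and tends to zero
uniformly as $t\downarrow0$.

\emph{Step 3: conclusion.} By \eqref{eq:W} and It\^o's formula,
\[
\e^{\sigma l_s}\big(W(t-s,X_s)+\omega(t-s)\big)
+\int_0^s\e^{\sigma l_q}\big(\omega'(t-q)+C\eps\big)\vd q,\qquad 0\leq s<t,
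\]
is a local submartingale. It is dominated by a multiple of $\e^{\sigma l_t}$,
which is integrable by \eqref{eq:expl}. Taking expectations, and letting
$s\uparrow t$ and $\eps\downarrow0$, we get
\[
m(t)\,v(t,x)\leq\omega(t)\,\E^x\e^{\sigma l_t}.
\]
Together with \eqref{eq:expl} and the monotonicity of $G^N$, this proves the
theorem.
\end{proof}

Applying It\^o's formula to $W(t-s,X_s)$ itself gives, in the same way,
\begin{equation}\label{eq:key}
|dP^N_tu|(x)\leq\sqrt{\frac2\pi}\,a(t)
+\sigma\,\E^x\int_0^t\frac{m(t-s)}{m(t)}\,|dP^N_{t-s}u|(X_s)\vd l_s
\end{equation}
whenever $\|u\|_\infty\leq1$. We shall use this in Section \ref{sec:small}.

\begin{corollary}\label{cor:N}
Suppose $\Ric^Z_n\geq K$ for some $n<\infty$, $\II\geq-\sigma$ with
$\sigma\geq0$, and $\rho_\partial$ is smooth on $\{\rho_\partial<r_0\}$. Then the
estimate of Theorem \ref{thm:N} holds with $\beta$ replaced by
$n/r_0+\sqrt{(n-1)K^-}$.
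\end{corollary}

\begin{proof}
Along a geodesic normal to $\partial M$, Bochner's formula shows that
$\lambda=L\rho_\partial$ satisfies $\lambda'\leq-K-\lambda^2/(n-1)$ on $[0,r_0)$.
Thus $p=-\lambda-\sqrt{(n-1)K^-}$ satisfies $p'\geq p^2/(n-1)$ wherever it is
positive. As $p$ does not blow up before $r_0$, we have $p(r)\leq(n-1)/(r_0-r)$.
The bound on $\beta$ follows.
\end{proof}

\begin{remark}
Corollary 2.6 of \cite{CTT} assumes $\Ric^Z\geq K$ and $\II\geq-\sigma$, an upper
bound on $\II$, and upper bounds on the sectional curvature and on $|Z|$ near
$\partial M$. Let $\delta$ be the bound on $|Z|$, let $r_1$ be the collar width
defined there, and put $K_1=K-2\sigma(\sigma+\delta+d/r_1)$. The estimate of
\cite{CTT} is
\[
G^N(t)\leq\sqrt{\frac2{\pi s}}\,\e^{\sigma dr_1/2}\,\e^{K_1^-s/2},\qquad s\leq t.
\]
Under these hypotheses, Hessian comparison gives
$\Delta\rho_\partial\geq-(d-1)/(r_1-\rho_\partial)$. So we may take $r_0=r_1$,
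and then $\beta\leq\delta+d/r_1$. Since $a(s)\leq s^{-1/2}\e^{-Ks/4}$, Theorem
\ref{thm:N} yields
\[
G^N(t)\leq\sqrt{\frac2{\pi s}}\,
\min\big\{2\Phi(\sigma\sqrt s),\,\e^{\sigma r_1/2}\big\}\,\e^{-K_1s/4}.
\]
The middle factor is now less than $2$ in every dimension, and it tends to $1$ as
$s\downarrow0$.
\end{remark}

\subsection{Application: isoperimetric inequalities}

Let $Z=\nabla V$ and $\mu=\e^V\mathrm dx$, with induced area measure $\mu_\partial$. Let
$\lambda^D$ be the bottom of the Dirichlet spectrum of $-L$ and, when
$\mu(M)=1$, let $\lambda^N$ be the Neumann spectral gap. With $A$ ranging over
bounded smooth domains, put
\[
\kappa^D=\inf_A\frac{\mu_\partial(\partial A)}{\mu(A)},\qquad
\kappa^N=\inf_{\mu(A)\leq1/2}\frac{\mu_\partial(\partial A\setminus\partial M)}{\mu(A)}.
\]
Ledoux's argument \cite{Le}, which is also used in \cite{W04,CTT,DS}, turns our
estimates into lower bounds for these constants.

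\begin{theorem}
If $\Ric^Z\geq K$, $H^Z\geq\theta$ and $\lambda^D>0$, then
\[
\kappa^D\geq\frac{\sqrt\pi\,(1-\e^{-1})\,\lambda^D}
{2\sqrt{\lambda^D}+\sqrt{2K^-}+\sqrt\pi\,\theta^-}.
\]
Under the hypotheses of Theorem \ref{thm:N}, if $\mu(M)=1$ and $\lambda^N>0$,
then
\[
\kappa^N\geq\frac{\sqrt\pi\,(1-\e^{-1})\,\lambda^N}
{3\big(2\sqrt{\lambda^N}+\sqrt{2K^-}+\sqrt{2\sigma(\sigma+\beta)}\big)}.
\]
\end{theorem}

\begin{proof}
The spectral theorem and the divergence theorem give
\[
(1-\e^{-\lambda^Dt/2})\mu(A)\leq\mu(A)-\int_AP^D_t1_A\vd\mu
\leq\frac12\mu_\partial(\partial A)\int_0^tG^D(s)\vd s.
\]
In the Neumann case there is no flux through $\partial M$. The left-hand side
gains the factor $1-\mu(A)\geq\frac12$, and the right-hand side gains the factor
$\frac12$ because $\|1_A-\frac12\|_\infty=\frac12$. In both cases, therefore,
\[
\kappa\geq2(1-\e^{-1})\Big/\int_0^{2/\lambda}G(s)\vd s.
\]
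Now use $a(s)\leq s^{-1/2}+\sqrt{K^-}$. The first claim follows from Corollary
\ref{cor:D}. For the second, Theorem \ref{thm:N} at time
$\min\{s,(\sigma(\sigma+\beta))^{-1}\}$ and the inequality $2\Phi(1)\sqrt\e<3$
give
$G^N(s)\leq3\sqrt{2/\pi}\,\big(s^{-1/2}+\sqrt{K^-}+\sqrt{\sigma(\sigma+\beta)}\big)$.
\end{proof}

\section{Gradient estimates for small times}\label{sec:small}

From now on $M$ is compact and $0<t\leq1$. The hypotheses of Theorems \ref{thm:D}
and \ref{thm:N} then hold with suitable constants. We use the classical bound
\begin{equation}\label{eq:kernel}
|\nabla_xp_t(x,z)|\leq Ct^{-(d+1)/2}\,\e^{-\rho(x,z)^2/(Ct)}
\end{equation}
for the Dirichlet and Neumann heat kernels. It follows from the Gaussian upper
bound and local parabolic estimates up to the boundary; see
\cite[Chapter IV]{LSU}.

\subsection{Approximate solutions}

Fix $o\in M$ and write $\rho_o=\rho(o,\cdot)$. Let $y$ be a coordinate function
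near $o$ with $y(o)=0$ and $|\nabla y|(o)=1$, and put
\[
\lambda=Ly(o),\qquad S(t,y)=2\Phi(y/\sqrt t)-1.
\]
Then $2\partial_tS=S_{yy}$, and
$|\partial_y^kS|\leq C_kt^{-k/2}\e^{-y^2/(4t)}$ for $k\geq1$. In the next lemma,
$P_t$ and $G$ refer to either boundary condition.

\begin{lemma}\label{lem:approx}
Let $U$ be bounded and smooth on $(0,1]\times O$, where $O$ is a coordinate
neighbourhood of $o$. Suppose that $U$ satisfies the boundary condition on
$O\cap\partial M$, that $U(t,\cdot)\to\sgn y$ almost everywhere as
$t\downarrow0$, and that
\begin{equation}\label{eq:error}
|\nabla U|\leq C\big(1+t^{-1/2}\e^{-y^2/(4t)}\big),\qquad
|\Box U|\leq C\big(1+t^{-1}\rho_o^2\,\e^{-y^2/(4t)}\big).
\end{equation}
Then $G(t)\geq|\nabla U|(t,o)-C\sqrt t$.
\end{lemma}

\begin{proof}
Choose a cutoff function $0\leq\eta\leq1$ supported in $O$, equal to $1$ near
$o$, and with $N\eta=0$. Since $\rho_o$ is bounded away from zero on the support
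of $\nabla\eta$, the function $E_s=\Box(\eta U)(s,\cdot)$ satisfies the second
bound in \eqref{eq:error}. Integrating against \eqref{eq:kernel} in coordinates
gives
\[
|dP_\tau E_s|(o)\leq C\tau^{-1/2}
+C\tau^{-(d+1)/2}\,\frac\tau s\,\tau^{(d-1)/2}\sqrt s
=C(\tau^{-1/2}+s^{-1/2}).
\]
Now differentiate Duhamel's formula
\[
\eta U(t,\cdot)=P_{t-\eps}\big(\eta U(\eps,\cdot)\big)+\int_\eps^tP_{t-s}E_s\vd s
\]
at $o$ and let $\eps\downarrow0$. We obtain
$|\nabla U|(t,o)\leq|dP_t(\eta\sgn y)|(o)+C\sqrt t$.
\end{proof}

As a first example, let $o$ be an interior point and $y$ a normal coordinate, so
that $|\nabla y|^2=1+O(\rho_o^2)$. For $U=S+\frac12\lambda tS_y$ we have
\[
\Box U=O(\rho_o^2)U_{yy}+O(\rho_o)S_y+O(t)S_{yy}.
\]
Thus \eqref{eq:error} holds, and for both boundary conditions
\begin{equation}\label{eq:interior}
G(t)\geq\sqrt{\frac2{\pi t}}-C\sqrt t.
\end{equation}

\subsection{Dirichlet boundary}

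\begin{theorem}\label{thm:Dsmall}
Suppose $M$ is compact, and let $h=(\min_{\partial M}H^Z)^-$. Then, as
$t\downarrow0$,
\[
G^D(t)=\sqrt{\frac2{\pi t}}+\frac h2+O(\sqrt t).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Corollary \ref{cor:D}, since
$\Gamma(x)=\sqrt{2/\pi}+x+O(x^2)$. If $h=0$, the lower bound is
\eqref{eq:interior}. Otherwise choose $o\in\partial M$ with $H^Z(o)=-h$ and take
$y=\rho_\partial$, so that $\lambda=h$. The function $U=S+\frac h2y(1-S)$
vanishes on $\partial M$, and
\[
\Box U=\tfrac h2S_y-\tfrac12(Ly)U_y=O(\rho_o)S_y+O(1).
\]
Lemma \ref{lem:approx} applies, and $U_y(t,o)=\sqrt{2/(\pi t)}+h/2$.
\end{proof}

\subsection{Neumann boundary}

\begin{theorem}\label{thm:Nsmall}
Suppose $M$ is compact, and let $\sigma$ be the smallest non-negative number such
that $\II\geq-\sigma$. Then, as $t\downarrow0$,
\[
G^N(t)=\sqrt{\frac2{\pi t}}+\frac{4\sigma}{3\pi}+o(1).
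\]
\end{theorem}

\begin{proof}
If $\sigma=0$, combine Theorem \ref{thm:N} with \eqref{eq:interior}. We assume
from now on that $\sigma>0$.

\emph{Step 1: the lower bound.} Choose $o\in\partial M$ and a unit vector
$e\in T_o\partial M$ with $\II(e,e)=-\sigma$. Let $y$ be the normal coordinate of
$\partial M$ at $o$ in the direction $e$, extended to be constant along geodesics
normal to $\partial M$. Put $r=\rho_\partial$. In these Fermi coordinates
$\partial_rg_{ij}=-2\,\II_{ij}$ at $r=0$, so
\[
\langle\nabla y,\nabla r\rangle=0,\qquad|\nabla y|^2=1-2\sigma r+O(\rho_o^2).
\]
With a real Brownian motion $B$, let $q(t,r)=\int_0^t\E|r+B_s|\vd s$. For
$r\geq0$,
\[
\partial_tq-\tfrac12q_{rr}=r,\qquad q_r(t,0)=0,\qquad
0\leq q\leq t(r+\sqrt t),\qquad|q_r|\leq t.
\]
The function
\[
U=S+\tfrac12\lambda tS_y-\sigma qS_{yy}
\]
is bounded and satisfies the Neumann condition, and
\[
\Box U=\tfrac\lambda2S_y-\sigma rS_{yy}
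-\tfrac12\big((|\nabla y|^2-1)U_{yy}+(Ly)U_y+(Lr)U_r\big).
\]
The first two terms cancel against the leading terms of the bracket. What is left
is bounded by a constant times
\[
\rho_o^2|S_{yy}|+\rho_o|S_y|+\rho_o\big(t|S_{yyy}|+q|S_{yyyy}|\big)
+t|S_{yy}|+q|S_{yyy}|\leq C\big(1+\rho_o^2/t\big)\e^{-y^2/(4t)}.
\]
Hence Lemma \ref{lem:approx} applies. Since $q(t,0)=\frac23\sqrt{2/\pi}\,t^{3/2}$,
$S_{yy}(t,0)=0$ and $S_{yyy}(t,0)=-\sqrt{2/\pi}\,t^{-3/2}$, it gives
\[
G^N(t)\geq U_y(t,o)-C\sqrt t=\sqrt{\frac2{\pi t}}+\frac{4\sigma}{3\pi}-C\sqrt t.
\]

\emph{Step 2: rescaling.} Let $t_k\downarrow0$. Choose points $x_k$ and functions
$|u_k|\leq1$ such that
\[
|dP^N_{t_k}u_k|(x_k)\geq G^N(t_k)-t_k.
\]
Start $X$ at $x_k$, and put $U^k_s=P^N_{st_k}u_k$, $X^k_s=X_{st_k}$ and
$l^k_s=t_k^{-1/2}l_{st_k}$. Write $|\cdot|_k$ for norms in the metric $g/t_k$.
Since $m(t)=t+O(t^3)$ and $a(t)=t^{-1/2}+O(\sqrt t)$, inequality \eqref{eq:key}
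becomes
\[
G^N(t_k)-\sqrt{\frac2{\pi t_k}}\leq(\sigma+o(1))A_k+o(1),\qquad
A_k:=\E\int_0^1(1-s)\,|dU^k_{1-s}|_k(X^k_s)\vd l^k_s.
\]
As the sequence $t_k$ is arbitrary, it suffices to find a subsequence along which
$\limsup A_k\leq4/(3\pi)$.

By Theorem \ref{thm:N}, the integrand in $A_k$ is at most $C\sqrt{1-s}$. By
\eqref{eq:dom}, the variables $l^k_1$ are uniformly integrable, and $A_k\to0$ if
$\rho_\partial(x_k)/\sqrt{t_k}\to\infty$. We may therefore assume that
$\rho_\partial(x_k)/\sqrt{t_k}\to r<\infty$.

Take Fermi coordinates centred at the boundary point nearest to $x_k$, and dilate
them by $t_k^{-1/2}$. On compact subsets of the half-space $\{z_d\geq0\}$, the
metric $g/t_k$ and the operator $t_kL$ converge smoothly to the Euclidean metric
and Laplacian. The direction of reflection is $\partial_d$ for every $k$, and
$x_k\to x=(0,\dots,0,r)$. The Skorokhod map of the half-space is Lipschitz, so the
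usual stability argument for stochastic differential equations applies. It shows
that $(X^k,l^k)$ converges in law, in the uniform topology on $[0,1]$, to a
reflecting Brownian motion $X^\infty$ started at $x$ together with its local time
$l^\infty$.

By parabolic estimates up to the boundary, a subsequence of $U^k$ converges, with
its gradient, locally uniformly on $(0,\infty)\times\{z_d\geq0\}$. The limit
$U^\infty$ solves the Neumann heat equation and $|U^\infty|\leq1$. In view of the
bound $C\sqrt{1-s}$, the integrands in $A_k$ converge locally uniformly on
$[0,1]\times\{z_d\geq0\}$. Uniform integrability now gives
\[
A_k\to A:=\E\int_0^1(1-s)\,|dU^\infty_{1-s}|(X^\infty_s)\vd l^\infty_s.
\]

\emph{Step 3: identification of the limit.} Even reflection turns $U^\infty$ into
a bounded solution of the heat equation on $\R^d$. Hence
$U^\infty_s(z)=\E f(z+\mathbf B_s)$, where $\mathbf B$ is a Brownian motion in
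$\R^d$, $|f|\leq1$, and $f$ is even in $z_d$. By Step 1 and the choice of $u_k$,
we have $|dU^\infty_1|(x)\geq\sqrt{2/\pi}$. So, for some unit vector $e$,
\[
\sqrt{2/\pi}\leq\partial_eU^\infty_1(x)
=\E\big[f(x+\mathbf B_1)\langle e,\mathbf B_1\rangle\big]
\leq\E|\langle e,\mathbf B_1\rangle|=\sqrt{2/\pi}.
\]
Equality forces $f(z)=\sgn\langle e,z-x\rangle$ almost everywhere. Since $f$ is
even in $z_d$, the vector $e$ is tangent to the boundary.

It follows that
$|dU^\infty_{1-s}|(X^\infty_s)=S_y(1-s,\langle e,X^\infty_s\rangle)$. This
process is independent of $l^\infty$ and has mean $\sqrt{2/\pi}$. Moreover
$\frac{\mathrm d}{\mathrm ds}\E\,l^\infty_s=(2\pi s)^{-1/2}\e^{-r^2/(2s)}$. Therefore
\[
A\leq\sqrt{\frac2\pi}\int_0^1\frac{1-s}{\sqrt{2\pi s}}\vd s=\frac4{3\pi}.\qedhere
\]
\end{proof}

\subsection{Application: characterizations of convexity}

Lower bounds on $\II$ are known to be equivalent to estimates of $dP^N_tu$ in
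terms of $du$; see \cite{W10,St}. The expansions above show that estimates in
terms of $\|u\|_\infty$ also determine the negative part of $\min\II$, and that
their Dirichlet counterparts do the same for $\min H^Z$.

\begin{corollary}
Suppose $M$ is compact and $\Ric^Z\geq K$, and let $h\geq0$.
\begin{enumerate}
\item[(1)] $H^Z\geq-h$ if and only if $G^D(t)\leq\gamma_{K,\infty,h}(t)$ for all
$t>0$. In particular, $P^D_t$ obeys the bound \eqref{eq:a} if and only if
$H^Z\geq0$.
\item[(2)] $P^N_t$ obeys the bound \eqref{eq:a} if and only if $\II\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The curvature conditions imply the estimates by Theorems \ref{thm:D} and
\ref{thm:N}. Conversely, we have $a(t)=t^{-1/2}+O(\sqrt t)$, and the proof of
Corollary \ref{cor:D} shows that
$\gamma_{K,\infty,h}(t)\leq\sqrt{2/(\pi t)}+h/2+O(\sqrt t)$. It remains to compare
constant terms with those in Theorems \ref{thm:Dsmall} and \ref{thm:Nsmall}.
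\end{proof}

\end{document}
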